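\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pb}{\overline{\mathbf{Pr}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bad}{\mathrm{bad}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{The upper tail of the chromatic number\\ of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $q\ge3$ and $d$ is below the $q$-colourability threshold, then $G(n,d/n)$ fails to be $q$-colourable with probability $o(1)$. Scott and Sorkin (2010) expanded this probability in powers of $1/n$, and identified the typical cause of failure, for $d$ below the smaller threshold for the $q$-core. We prove these results for every $q\ge3$ and every $d$ below the colourability threshold. The main step is to show that, with probability $1-e^{-\Omega(n)}$, the graph is $q$-colourable whenever its subgraphs of small linear order are. This remains true if an adversary restricts the colours of a small linear number of vertices. The proof uses the entropy method and needs no information on the location of the threshold.
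\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph on $[n]=\{1,\dots,n\}$ in which each pair is an edge independently with probability $p$. For a fixed integer $q\ge3$, the {\em $q$-colourability threshold} is
\[
d_q=\sup\{d: G(n,d/n)\text{ is a.a.s.\ $q$-colourable}\},
\]
where a.a.s.\ means with probability tending to $1$ as $n\to\infty$. We call a graph {\em critical} if it is not $q$-colourable but all its proper subgraphs are. The chromatic number $\chi(G)$ exceeds $q$ exactly when $G$ has a critical subgraph.

Achlioptas and Friedgut~\cite{AF99}, building on~\cite{Fri99}, proved that $q$-colourability has a sharp threshold sequence; its lower limit is $d_q$. Achlioptas and Naor~\cite{AN05} showed by the second moment method that $d_q\ge2(q-1)\log(q-1)$, and it is now known that $d_q=(2q-1)\log q+O(1)$~\cite{CO13,CV16}.

Below the threshold, one would like to know how often colouring fails, and why. A copy of $K_{q+1}$ appears with polynomially small probability, and it is natural to expect that such small subgraphs account for almost all failures. A first moment calculation deals with critical subgraphs on at most $\rho n$ vertices, for a small constant $\rho$. The difficulty lies with the larger ones, which are the cause of the phase transition. To discard them, one needs to know that their probability decays faster than every power of $n$, however close $d$ is to $d_q$.

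Scott and Sorkin~\cite{SS10} studied this problem in parallel for satisfiability and for colouring. They obtained asymptotic expansions of the failure probability, and showed that failure is typically due to a single smallest obstruction. Their results hold below the pure literal threshold and the $q$-core threshold respectively, where a greedy deletion process succeeds. They left open the range up to the true threshold, stating the question in terms of satisfiability. For colouring, this is most of the range of interest. The $q$-core appears at average degree $(1+o(1))q$ for large $q$, and at about $3.35$ for $q=3$~\cite{PSW96}, whereas $d_3\ge4.03$~\cite{AM03}.

The usual tools do not close this gap. Martingale arguments~\cite{ShS87,Luc91} colour all but a small set of vertices with exponentially small failure probability, but they spend extra colours on that set. Friedgut's theorem concerns probabilities bounded away from zero. Its extension to small probabilities by Keevash, Lifshitz, Long and Minzer~\cite{KLLM24} does not directly amplify an arbitrary polynomially small probability within an arbitrarily short interval of degrees. The recent proofs of the satisfiability conjecture by Carenini~\cite{Car26} and OpenAI~\cite{OAI26} (see~\cite{Gam26} for an exposition) rest on bounds for the width of the transition window, rather than on its far tail.

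\paragraph{Our contribution.}
We settle the problem for graph colouring, for all $q\ge3$ and all $d<d_q$. A {\em list assignment} $L$ gives each vertex $v$ a nonempty set $L(v)\subseteq[q]$, and an {\em $L$-colouring} is a proper colouring in which each $v$ receives a colour from $L(v)$. A vertex is {\em free} if its list is $[q]$. Our main result says that, below the threshold, only small obstructions matter.

\begin{theorem}\label{thm:main}
Let $q\ge3$, $0<d<d_q$ and $\rho>0$. There is $\gamma>0$ such that, for all large $n$, the following holds for $G=G(n,d/n)$ with probability at least $1-e^{-\gamma n}$. For every list assignment $L$ with at most $\gamma n$ non-free vertices, if every subgraph of $G$ on at most $\rho n$ vertices is $L$-colourable, then $G$ is $L$-colourable.
\end{theorem}

The case in which all vertices are free determines the upper tail of the chromatic number to every polynomial order.

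\begin{theorem}\label{thm:tail}
Let $q\ge3$ and $j_0=(q+1)(q-2)/2$. There are polynomials $P_j$, depending only on $q$, such that for every $0<d<d_q$ and every integer $A>j_0$,
\[
\pr\big(\chi(G(n,d/n))>q\big)=\sum_{j=j_0}^{A-1}\frac{P_j(d)}{n^j}+O(n^{-A}),
\qquad P_{j_0}(d)=\frac{d^{\binom{q+1}2}}{(q+1)!}.
\]
Moreover, conditional on $\chi(G(n,d/n))>q$, with probability $1-O(1/n)$ the graph has exactly one critical subgraph, and this is a copy of $K_{q+1}$.
\end{theorem}

Albertson~\cite{Alb98} proved that, in a $q$-colourable graph, any precolouring of vertices at pairwise distance at least $4$ extends to the whole graph if $q+1$ colours are available. For random graphs, Theorem~\ref{thm:main} removes the extra colour.

\begin{corollary}\label{cor:pre}
Let $q\ge3$ and $0<d<d_q$. There is $\gamma>0$ such that a.a.s.\ every $q$-colouring of at most $\gamma n$ vertices of $G(n,d/n)$ at pairwise distance at least $4$ extends to a proper $q$-colouring of the graph.
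\end{corollary}

The assumption $d<d_q$ is used only to find $d'>d$ such that $G(n,d'/n)$, with the same $n$, is a.a.s.\ $q$-colourable. The results therefore hold along any sequence of values of $n$ with this property, whether or not the threshold sequence converges.

\paragraph{Outline of the argument.}
Call an instance bad if it is not colourable although all its small subgraphs are. Suppose that this has probability $e^{-D}$, where $D/n$ is small. We show that restricting the lists of $O((D/n)^{0.1}n)$ vertices raises the probability to $e^{-0.995D}$. On iterating, the numbers of restricted vertices form a geometric series. Hence a small linear number of restrictions makes colouring fail with probability bounded away from zero. We show separately that this is impossible below the threshold.

For the boosting step, let $F(H)$ be the probability that the graph $H$ is bad under randomly restricted lists. We bound the entropy of powers of $F$ by summing the effects of single edges. If adding $uv$ destroys colourability, then $u$ and $v$ agree in every colouring. Apart from local exceptions, both endpoints must then be sensitive to restrictions of their lists. The total sensitivity of the vertices is small, so pairs of sensitive vertices contribute little. Herbst's argument now shows that $\ex F$ is close to the $L^{1.01}$ norm of $F$, which is at least roughly $e^{-D/1.01}$.

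For the second part, we count frozen vertices, that is, vertices which have the same colour in all colourings. An edge between two vertices frozen to the same colour destroys colourability. Comparisons of this type go back to~\cite{AF99,Fri99}; see also~\cite{AbM14}. Our estimate starts from the argument of~\cite{OAI26} for satisfiability, which deletes a variable and averages over the density. That argument would give $O(\sqrt n)$ frozen vertices here, and we improve it by colouring the deleted part in two disjoint ways.

\paragraph{Notation:}
Throughout, $q\ge3$ and $d>0$ are fixed, $p=d/n$, and $n$ is large. Logarithms are natural. An {\em instance} is a graph with a list assignment. To {\em pin} a vertex to $c$ is to give it the list $\{c\}$, and to {\em clip} it by $c$ is to give it the list $[q]\setminus\{c\}$. An {\em obstruction} is a vertex set which induces a non-colourable instance. In a minimal obstruction, each vertex $v$ has at least $|L(v)|$ neighbours. Given $\rho$, an instance on $[n]$ is {\em locally colourable} if it has no obstruction of size at most $\rho n$. It is {\em bad} if it is locally colourable but not colourable. The letter $C$ denotes constants which depend only on $q$, $d$, $\rho$ and, in Section~\ref{sec:frozen}, $d'$.

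\paragraph{Structure:}
Section~\ref{sec:main} states three propositions and deduces our results from them. Section~\ref{sec:tools} contains some short auxiliary lemmas. The boosting step is carried out in Section~\ref{sec:boost}, and Section~\ref{sec:expose} gives the exposure argument which allows it to be repeated. Frozen vertices are treated in Section~\ref{sec:frozen}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tail}}\label{sec:main}

We first record a standard estimate. Consider a random graph with edge probability at most $(d+1)/n$, a set $X$ of $x\ge1$ vertices, and $\xi=x/n$. Let $e(X)$ be the number of edges inside $X$. Markov's inequality applied to $\xi^{-e(X)}$ gives
\begin{equation}\label{eq:edges}
\pr(e(X)\ge y)\le e^{(d+1)x}\xi^y.
\end{equation}
Since $\binom nx\le(e/\xi)^x$, it follows that
\begin{equation}\label{eq:dense}
\pr\big(\text{some set of $x$ vertices spans at least $(1+\theta)x$ edges}\big)\le\big(e^{d+2}\xi^\theta\big)^x.
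\end{equation}

Our iteration runs over partly exposed instances of the following kind. Let $W\subseteq[n]$ and $V=[n]\setminus W$. Fix lists on $W$, and a graph $B$ on $[n]$ whose edges all meet $W$. A {\em port} is a vertex of $V$ with a neighbour in $W$, and a {\em gate} is a vertex of $W$ with a neighbour in $V$. These data form a {\em frame} $\cF$ if
\begin{enumerate}[(F1)]
\item every port has exactly one neighbour in $W$, and
\item every gate is free, and has at most one neighbour in $W$ and at most $\Delta$ in $V$.
\end{enumerate}
Here $\Delta=\Delta(d)$ is the constant supplied by the next proposition. The {\em size} $|\cF|$ is $|W|$ plus the number of ports.

Given a frame, a graph $H$ on $V$ and lists $L$ on $V$, we write $(H,L)$ for the resulting instance on $[n]$, whose graph is $B\cup H$. When $H$ is random, it has independent edges of probability $p$. Let $\beta(\cF)$ be the probability that $(H,L)$ is bad when all vertices of $V$ are free.

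\begin{proposition}\label{prop:expose}
There are positive constants $\Delta,\delta_1,C_1$, depending only on $d$, with the following property. Let $\cF$ be a frame with $|\cF|\le\delta_1n$, and let $L$ have at most $T$ non-free vertices in $V$, where $1\le T\le\delta_1n/C_1$. Then there is a frame $\cF'$ with
\[
|\cF'|\le|\cF|+C_1T\qquad\text{and}\qquad\beta(\cF')\ge\pr\big((H,L)\text{ is bad}\big)-2e^{-T}.
\]
\end{proposition}

\begin{proposition}\label{prop:boost}
For every sufficiently small $\rho>0$ there are positive constants $\delta_2,\gamma_2,D_0,C_2$ such that the following holds for large $n$. If $D_0\le D\le\gamma_2n$, and $\cF$ is a frame with $|\cF|\le\delta_2n$ and $\beta(\cF)\ge e^{-D}$, then there is a frame $\cF'$ with
\[
|\cF'|\le|\cF|+C_2(D/n)^{0.1}n\qquad\text{and}\qquad\beta(\cF')\ge e^{-0.995D}.
\]
\end{proposition}

\begin{proposition}\label{prop:clip}
Let $d<d_q$ and $\eta>0$. There is $\delta>0$ such that the following holds for large $n$. If $L$ is a fixed list assignment on $[n]$ in which at most $\delta n$ vertices are clipped and the rest are free, then $G(n,d/n)$ is $L$-colourable with probability greater than $1-\eta$.
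\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\rho$ strengthens the statement, so we may assume that Proposition~\ref{prop:boost} applies. Take $\delta\le\min\{\delta_1,\delta_2,\rho\}$ as in Proposition~\ref{prop:clip}, with $\eta=e^{-D_0}$. We claim that
\begin{equation}\label{eq:end}
\beta(\cF)<e^{-D_0}\qquad\text{whenever }|\cF|\le\delta n.
\end{equation}
Indeed, if $\beta(\cF)>0$ then $W$ can be coloured, because $|W|\le\rho n$. Fix such a colouring and clip each port by the colour of its gate. Any colouring of $H$ from these lists completes the colouring of $W$, so Proposition~\ref{prop:clip} gives~\eqref{eq:end}.

Choose $0<\gamma_1\le\gamma_2$ so small that
\[
2C_1\gamma_1+C_2\sum_{i\ge0}\big(0.995^i\gamma_1\big)^{0.1}\le\delta.
\]
Fix $L$ with at most $\gamma_1n$ non-free vertices, and suppose that $(G,L)$ is bad with probability at least $2e^{-\gamma_1n}$. Proposition~\ref{prop:expose}, applied to the empty frame with $T=2\gamma_1n$, gives a frame of size at most $2C_1\gamma_1n$ with $\beta\ge e^{-\gamma_1n}$. Apply Proposition~\ref{prop:boost} with $D=0.995^i\gamma_1n$ for $i=0,1,\dots$, until $D<D_0$. All frames obtained have size at most $\delta n$, and the last one contradicts~\eqref{eq:end}.

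Thus each such $L$ makes $G$ bad with probability less than $2e^{-\gamma_1n}$. For small enough $\gamma\le\gamma_1/2$, the number of list assignments with at most $\gamma n$ non-free vertices is at most $\sum_{j\le\gamma n}\binom nj2^{qj}\le\frac12e^{\gamma_1n/2}$. A union bound finishes the proof.
\end{proof}

The passage from Theorem~\ref{thm:main} to the expansion follows the division into small, medium and large subgraphs used in~\cite{SS10}.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $G=G(n,d/n)$ and fix a small $\rho$. Critical graphs, and their unions, have minimum degree at least $q$. By~\eqref{eq:dense} with $\theta=1/2$, the probability that $G$ has a subgraph of minimum degree at least $3$ and order between $2A$ and $\rho n$ is $O(n^{-A})$. Call a critical graph {\em small} if it has fewer than $2A$ vertices, and let $Z$ be the indicator that $G$ contains one. Theorem~\ref{thm:main} gives
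\[
\pr(\chi(G)>q)=\ex Z+O(n^{-A}).
\]
By inclusion--exclusion, $Z=\sum_Jc(J)$. The sum is over the subgraphs $J\subseteq G$ which are nonempty unions of small critical graphs, and $c(J)$ depends only on the isomorphism type of $J$. Let $Z'$ be the part of this sum in which $J$ has fewer than $2A$ vertices.

If $Z\ne Z'$, then the union of all small critical subgraphs has at least $2A$ vertices. In that case each $J$ occurring in $Z'$ extends to a union $J'\subseteq G$ of order between $2A$ and $4A$. Hence $|Z-Z'|$ is at most a constant times the number of such $J'$, and $\ex|Z-Z'|=O(n^{-A})$.

A graph $J$ with $v$ vertices and $m$ edges has $n(n-1)\cdots(n-v+1)(d/n)^m/|\mathrm{Aut}(J)|$ copies in expectation. So $\ex Z'$ is a polynomial in $d$ and $1/n$, which gives the expansion. For $K_{q+1}$ we have $c(J)=1$ and $m-v=j_0$. Every other graph of minimum degree at least $q$ has $v\ge q+2$, and so $m-v\ge(q-2)v/2>j_0$. This identifies the leading term.

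For the last assertion, take $A=j_0+1$. With probability $1-O(n^{-A})$, the graph $G$ has no subgraph of minimum degree at least $q$ and order between $q+2$ and $\rho n$, and neither $G$ nor any $G-e$ is bad. Here we use $\pr(G-e\text{ is bad})\le\pr(G\text{ is bad})/(1-p)$. If in addition $\chi(G)>q$, then $G$ has exactly one critical subgraph of order at most $\rho n$, a copy of $K_{q+1}$. Any other critical subgraph would omit an edge $e$ of this copy, and then $G-e$ would be bad. Dividing by $\pr(\chi(G)>q)=\Theta(n^{-j_0})$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pre}]
By~\eqref{eq:dense}, if $\rho$ is small then a.a.s.\ $e(X)<9|X|/8$ whenever $1\le|X|\le\rho n$. Let $X$ be a minimal obstruction containing $r$ precoloured vertices. Counting degrees gives $2e(X)\ge3|X|-2r$. Choose a neighbour in $X$ of each precoloured vertex of $X$. These neighbours are free, distinct and pairwise non-adjacent, so $e(X)\ge3r$. The two inequalities give $e(X)\ge9|X|/8$. Hence $|X|>\rho n$, and Theorem~\ref{thm:main} applies.
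\end{proof}

\section{Useful tools}\label{sec:tools}

\subsection{Two lemmas on list colourings}

Call a graph $H$ on $V$ {\em sparse} if every $X\subseteq[n]$ with $\rho n/q^2\le|X|\le\rho n$ spans fewer than $4|X|/3$ edges of $H$. For small $\rho$, it follows from~\eqref{eq:dense} that the random graph $H$ is sparse with probability $1-e^{-\Omega(n)}$. Put
\[
\delta_2=\min\{\delta_1,\ \rho/(20q^2)\}.
\]
The first lemma replaces an edge by two pins without creating a small obstruction.

\begin{lemma}\label{lem:pins}
Let $|\cF|\le\delta_2n$, let $H$ be sparse, and let $L$ have at most $\delta_2n$ non-free vertices in $V$. Suppose that $u,v\in V$ and $(H+uv,L)$ is locally colourable. Then there are distinct $c\in L(u)$ and $c'\in L(v)$ such that $(H,L)$ remains locally colourable when $u$ is pinned to $c$ and $v$ to $c'$.
\end{lemma}

\begin{proof}
Otherwise, each such pair of pins gives a minimal obstruction $X$ of size at most $\rho n$. All but $2\delta_2n+2$ of its vertices are free vertices of $V$ which are not ports, and each of these has at least three $H$-neighbours in $X$. If $|X|\ge\rho n/q^2$, then $2\delta_2n+2\le|X|/9$, so $X$ spans at least $4|X|/3$ edges of $H$. As $H$ is sparse, we must have $|X|<\rho n/q^2$. The union of $\{u,v\}$ and these at most $q(q-1)$ sets is then an obstruction for $(H+uv,L)$ of size at most $\rho n$, a contradiction.
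\end{proof}

The second lemma is a simple case of list packing; see~\cite{CCDK24}.

\begin{lemma}\label{lem:tree}
A tree whose lists all have size at least $2$ has two list colourings which differ at every vertex.
\end{lemma}

\begin{proof}
Give the root two distinct colours and work outwards. Suppose that a vertex has received $(c,c')$ with $c\ne c'$, and let $y\ne y'$ lie in the list of a child. If $y=c$ or $y'=c'$, give the child $(y',y)$. Otherwise give it $(y,y')$.
\end{proof}

\subsection{Comparison of norms}

Let $\varphi(x)=x\log x-x+1$. The next lemma combines a modified logarithmic Sobolev inequality with Herbst's argument; both are described in~\cite{BLM13}.

\begin{lemma}\label{lem:herbst}
Let $F$ be a positive function of the random graph $H$, and let $K\ge0$. Suppose that, for every $R\in[1,1.01]$,
\begin{equation}\label{eq:lsi}
\frac p{1-p}\,\ex\sum_{e\notin H}F(H)^R\,\varphi\bigg(\frac{F(H+e)^R}{F(H)^R}\bigg)\le K\,\ex F^R,
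\end{equation}
where $e$ ranges over pairs in $V$. Then $\ex F\ge e^{-K}(\ex F^{1.01})^{1/1.01}$.
\end{lemma}

\begin{proof}
Write $\Ent(g)=\ex[g\log g]-\ex g\log\ex g$. Entropy is subadditive for product measures~\cite[Chapter~4]{BLM13}: we have $\Ent(g)\le\sum_e\ex\Ent_e(g)$, where $\Ent_e$ is taken over the coordinate $e$ alone. Also $\Ent(g)\le\ex[z\varphi(g/z)]$ for every constant $z>0$. Use this for $\Ent_e$, with $z$ equal to the value of $g$ when $e$ is absent. It follows that $\Ent(F^R)$ is at most the left side of~\eqref{eq:lsi}. Therefore
\[
\frac{\mathrm d}{\mathrm dR}\Big(\frac1R\log\ex F^R\Big)=\frac{\Ent(F^R)}{R^2\,\ex F^R}\le K,
\]
and we integrate over $R$.
\end{proof}

\section{Boosting ingredients}\label{sec:boost}

In this section we prove Proposition~\ref{prop:boost}. Fix $\cF$ and $D$ as in its statement, and set
\[
\gamma=D/n,\qquad a=\gamma^{0.51},\qquad b=\gamma^{0.1},\qquad k=\varepsilon D,\qquad M=D+10\log n.
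\]
We choose $\varepsilon$ small in terms of $q,d,\rho$. We then take $\gamma_2$ small and $D_0$ large in terms of $\varepsilon$, and finally $n$ large. The constants $C$ do not depend on $\varepsilon$. In particular $k$ is large and $a\ge1/n$. By considering $D\ge\log n$ and $D<\log n$ separately, we see that
\begin{equation}\label{eq:M}
M\le\gamma^{-0.01}D=\gamma^{0.99}n.
\end{equation}

For $s\in[0,2]$, let $\pr_s$ be the following law of the lists on $V$. Independently, each vertex is pinned to $c$ with probability $as$ and clipped by $c$ with probability $bs$, for each $c\in[q]$, and is otherwise free. A vertex is thus pinned with probability at most $2qa$, clipped with probability at most $2qb$, and free with probability at least $1/2$. By Chernoff's bound and~\eqref{eq:M},
\begin{equation}\label{eq:few}
\pr_s(\text{more than $\delta_2n$ vertices of $V$ are non-free})\le e^{-3M}.
\end{equation}

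\subsection{Small obstructions}

Let $(H,L)$ be locally colourable. A free vertex of $V$ is {\em restricted} if pinning it to some colour destroys local colourability, and {\em forced} if clipping it by some colour does so. A pair $e$ in $V$ is {\em forbidden} if $(H+e,L)$ is not locally colourable. Define
\[
h(H,L)=a\cdot\#\{\text{restricted vertices}\}+b\cdot\#\{\text{forced vertices}\}+\frac1n\,\#\{\text{forbidden pairs}\}.
\]
If $(H,L)$ is not locally colourable, we take all three sets to be empty. Note that $h\le3n$.

\begin{lemma}\label{lem:h}
Let $s\in[0,2]$, let $H$ be random, and let $L$ be independent of $H$ with law $\pr_s$. Then $\pr(h>k)\le e^{-6M}$.
\end{lemma}

\begin{proof}
Independently, give each vertex of $V$ a first mark with probability $a$ and a second mark with probability $b$, and mark each pair in $V$ with probability $1/n$. Let $H'$ be $H$ together with the marked pairs. Put $m(v)=1$ if $v$ is pinned or has a first mark. Failing that, put $m(v)=2$ if $v$ is clipped or has a second mark, and $m(v)=3$ otherwise.

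Call $X\subseteq[n]$ a {\em core} if, in $B\cup H'$, every $v\in X\cap V$ has at least $m(v)$ neighbours in $X$, and every gate in $X$ has at least three. Its {\em order} is $|X\cap V|$. A union of cores is a core. Let $k_0=\lceil k/30\rceil$.

Suppose that $h>k$. One of the three terms of $h$ exceeds $k/3$. By Chebyshev's inequality, with conditional probability at least $1/2$, at least $k/6$ of the objects counted by that term carry the corresponding mark. For each of them, the offending pin, clip or edge creates a minimal obstruction of size at most $\rho n$. This obstruction contains the object and is a core. If these cores cover at least $k_0$ vertices of $V$, then the union of some of them has order between $k_0$ and $2\rho n$. If not, then the objects are pairs, and some set of $k_0$ vertices spans at least $k/6\ge3k_0$ edges of $H'$. By~\eqref{eq:dense}, the latter event has probability at most $\gamma^{k_0}$.

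We now bound the probability that there is a core $X$ of order $x\in[k_0,2\rho n]$. Put $\xi=x/n$ and $Y=X\cap V$, and let $Y'$ be the set of ports in $Y$ whose gate lies in $X$. By (F1) and (F2), each gate has either no neighbours in $Y'$ or at least two, and $Y$ spans at least $\frac12\big(\sum_{v\in Y}m(v)-|Y'|\big)$ edges of $H'$. The variables $m(v)$ are independent of each other and of $H'$, and
\[
\ex\,\xi^{m(v)/2}\le\xi\psi,\qquad\text{where }\psi=(2q+1)(a\xi^{-1/2}+b)+\xi^{1/2}.
\]
By~\eqref{eq:edges}, the required probability is at most
\[
e^{(d+1)x}\psi^x\sum_{Y,Y'}\xi^{|Y\setminus Y'|}\,\xi^{|Y'|/2}
\le e^{(d+1)x}\psi^x(1+\xi)^n(1+2^\Delta\xi)^n
\le\big(e^{d+2+2^\Delta}\psi\big)^x.
\]
We have $\xi\ge\varepsilon\gamma/30\ge\gamma^{1.01}$, so $\psi\le(4q+2)\gamma^{0.005}+\xi^{1/2}$. The last bound is therefore at most $\gamma^{0.004x}$ when $\xi\le\gamma^{0.01}$. It is at most $2^{-x}$ for the remaining $\xi\le2\rho$, provided that $\rho$ is small in terms of $d$. Altogether,
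\[
\pr(h>k)\le C\gamma^{0.004k_0}+C\,2^{-\gamma^{0.01}n}.
\]
The second term is at most $\frac12e^{-6M}$ by~\eqref{eq:M}. The first is at most $C\exp(-\varepsilon D\log(n/D)/7500)$. This too is at most $\frac12e^{-6M}$ by the choice of $\gamma_2$ and $D_0$, since $D\log(n/D)$ is at least both $D\log(1/\gamma_2)$ and $D_0\log(n/D_0)$.
\end{proof}

Call $H$ {\em typical} if it is sparse and $\int_0^2\pr_s(h>k)\,\mathrm ds\le e^{-3M}$. By Lemma~\ref{lem:h} and Markov's inequality,
\begin{equation}\label{eq:typical}
\pr(H\text{ is not typical})\le3e^{-3M}.
\end{equation}

\subsection{The effect of a vertex}

Define a measure on list assignments, of total mass $1-e^{-M}$, and a function of $H$ by
\[
\pb=M\int_1^2e^{-M(s-1)}\,\pr_s\,\mathrm ds,\qquad F(H)=e^{-M}+\pb\big((H,L)\text{ is bad}\big).
\]
In this subsection and the next, $H$ is a fixed typical graph and $F=F(H)$. We call a quantity {\em negligible} if it is $O(n^6e^{-3M})$. Such a quantity is $O(n^{-14}F)$.

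For $v\in V$, let $S_v$ be the event that the instance is colourable when $v$ is made free, but bad when $v$ is pinned to some colour. Define $S_v^*$ in the same way with a clip in place of the pin. Both events depend only on the lists of the vertices other than $v$. Put $\sigma_v=\pb(S_v)$ and $\sigma_v^*=\pb(S_v^*)$.

\begin{lemma}\label{lem:vertex}
For typical $H$ the following hold.
\begin{enumerate}[(i)]
\item $\sum_v(a\sigma_v+b\sigma_v^*)\le CMF$.
\item If the instance is bad when all of $V$ is free, then $F\ge e^{-5qk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(s)=\pr_s(\bad)$. Its derivative is a sum over the vertices $v$ and over the pins and clips of $v$, with weights $a$ and $b$ respectively. Each term is the expected change in the indicator of being bad when the list $[q]$ at $v$ is replaced by that pin or clip. The change is $+1$ if a colourable instance becomes bad, $-1$ if a bad instance ceases to be locally colourable, and $0$ otherwise. Since $v$ is free with probability at least $1/2$, the negative terms total at most $2q\,\ex_s[h\mathbf 1_{\bad}]$. Hence
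\begin{equation}\label{eq:russo}
f'(s)\ge\sum_v\big(a\pr_s(S_v)+b\pr_s(S_v^*)\big)-2qkf(s)-6qn\pr_s(h>k).
\end{equation}
Integration by parts gives
\[
M\int_1^2e^{-M(s-1)}f'(s)\,\mathrm ds\le Me^{-M}+M\pb(\bad)=MF.
\]
As $k\le M$ and $\pb(h>k)\le Me^{-3M}$, this proves (i).

For (ii), we have $f(0)=1$. Dropping the sum in~\eqref{eq:russo} and integrating gives $f(s)\ge e^{-2qks}-6qne^{-3M}$. This is at least $\frac12e^{-4qk}$ on $[0,2]$, and (ii) follows.
\end{proof}

We also need to know that no event favours pins at many vertices. The number $N$ of pinned vertices in a fixed set $Y\subseteq V$ satisfies $\ex_se^N\le e^{4qa|Y|}$. So, for every event $\mathcal E$,
\begin{equation}\label{eq:pinsum}
\sum_{u\in Y}\pb(\mathcal E,\ u\text{ pinned})\le(4qa|Y|+3M)\,\pb(\mathcal E)+ne^{-3M}.
\end{equation}
For $u\ne v$, let
\[
r_{uv}=\max\{0,\ \pb(S_v,\ u\text{ pinned})-4qa\sigma_v\},
\]
and define $r_{uv}^*$ likewise from $S_v^*$ and $\sigma_v^*$. Apply~\eqref{eq:pinsum} to the set of $u$ for which the quantity in question is positive. This gives
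\begin{equation}\label{eq:r}
\sum_ur_{uv}\le3M\sigma_v+ne^{-3M},\qquad\sum_ur_{uv}^*\le3M\sigma_v^*+ne^{-3M}.
\end{equation}

\subsection{The effect of an edge}

For a pair $e\notin H$ in $V$, let
\[
A_e=\pb\big((H,L)\text{ is colourable and }(H+e,L)\text{ is bad}\big),
\]
so that $F(H+e)-F\le A_e$. The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:edge}
For typical $H$ there are $A_e',A_e''\ge0$ with $A_e\le A_e'+A_e''$ and
\[
\sum_eA_e'\le C\gamma^{0.07}nMF,\qquad\sum_e(A_e'')^2\le C\gamma^{0.07}nMF^2.
\]
\end{lemma}

\begin{proof}
We omit negligible terms, which are included in $A_e'$. Let $e=uv$, and suppose that $(H,L)$ is colourable and $(H+e,L)$ is bad. Then $u$ and $v$ agree in every colouring of $(H,L)$; let $c_0$ be their colour in one of them. By~\eqref{eq:few} we may assume that Lemma~\ref{lem:pins} applies. It gives distinct $c\in L(u)$ and $c'\in L(v)$ such that pinning $u$ to $c$ and $v$ to $c'$ makes $(H,L)$ bad. All instances in the rest of the proof have graph $B\cup H$.

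\medskip\noindent{\em Case 1: an endpoint, say $u$, is pinned.}
Then $c=c_0$, and $v$ is not pinned since $c_0,c'\in L(v)$. If $v$ is free, then clipping it by $c$ gives a bad instance, so $S_v^*$ holds. If $v$ is clipped, then $S_v$ holds. Under each $\pr_s$, the list of $v$ is independent of $S_v$ and of the list of $u$. By~\eqref{eq:pinsum}, Lemma~\ref{lem:vertex}(i) and $M\le an$, the total contribution of this case over all $e$ is at most
\begin{equation}\label{eq:case1}
Can\sum_v(\sigma_v^*+b\sigma_v)\le C\Big(\frac ab+b\Big)nMF.
\end{equation}

For the other cases, we use the following events, which depend only on the lists outside $\{u,v\}$.
\begin{itemize}
\item $E_{uv}$: for some pin of $u$, the event $S_v$ holds.
\item $N_{uv}$: with $v$ free, $S_u$ holds, and for some pin of $u$ the vertex $v$ is restricted.
\end{itemize}
Define $E_{uv}^*$ by replacing $S_v$ with $S_v^*$, and $N_{uv}^*$ by replacing ``restricted'' with ``forced''.

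Each pin has probability at least $a$ when $s\ge1$, so
\begin{equation}\label{eq:E}
\pb(E_{uv})\le4q\sigma_v+r_{uv}/a,\qquad\pb(E_{uv}^*)\le4q\sigma_v^*+r_{uv}^*/a.
\end{equation}
For the same reason, the event that some pin of $u$ gives $h>k$ has measure at most $\pb(h>k)/a$. Outside this event, each pin of $u$ leaves at most $k/a$ restricted and $k/b$ forced vertices. Since $v$ is free with probability at least $1/2$, we obtain
\begin{equation}\label{eq:N}
\sum_v\pb(N_{uv})\le\frac{2qk}a\,\sigma_u,\qquad\sum_v\pb(N_{uv}^*)\le\frac{2qk}b\,\sigma_u.
\end{equation}

\medskip\noindent{\em Case 2: neither endpoint is pinned, and at least one is clipped.}
We claim that $E_{uv}$ or $N_{uv}$ holds. Suppose that $E_{uv}$ fails.

First pin $u$ to $c$ and make $v$ free. This instance is locally colourable. It is not colourable, because otherwise pinning $v$ to $c'$ would witness $E_{uv}$. So it is bad, and $S_u$ holds with $v$ free.

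Next pin $u$ to $c_0$ and make $v$ free. This instance is colourable, but ceases to be so if $v$ is pinned to a colour of $L(v)\setminus\{c_0\}$. As $E_{uv}$ fails, that pin must destroy local colourability. So $v$ is restricted, which proves the claim.

By symmetry, one of $E_{uv}\cap E_{vu}$, $N_{uv}$ and $N_{vu}$ holds. Under each $\pr_s$, these events are independent of the event that an endpoint is clipped, which has probability at most $4qb$. By~\eqref{eq:E}, this case contributes to $A_e$ at most
\begin{equation}\label{eq:case2}
Cb\Big(\min\{\sigma_u,\sigma_v\}+\frac{r_{uv}+r_{vu}}a+\pb(N_{uv})+\pb(N_{vu})\Big).
\end{equation}

\medskip\noindent{\em Case 3: both endpoints are free.}
Suppose that $E_{uv}^*$ fails. Pinning $u$ to $c$ and clipping $v$ by $c$ gives a bad instance. Hence pinning $u$ to $c$ alone already gives a bad instance, and $S_u$ holds. Pinning $u$ to $c_0$ leaves the instance colourable, and then clipping $v$ by $c_0$ makes it non-colourable. As $E_{uv}^*$ fails, $v$ is forced after this pin. Thus $N_{uv}^*$ holds. By symmetry and~\eqref{eq:E}, this case contributes at most
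\begin{equation}\label{eq:case3}
C\Big(\min\{\sigma_u^*,\sigma_v^*\}+\frac{r_{uv}^*+r_{vu}^*}a+\pb(N_{uv}^*)+\pb(N_{vu}^*)\Big).
\end{equation}

\medskip
Let $A_e''$ consist of the two terms with a minimum in~\eqref{eq:case2} and~\eqref{eq:case3}, and let $A_e'$ consist of all other contributions. By~\eqref{eq:r}, \eqref{eq:case1}, \eqref{eq:N} and Lemma~\ref{lem:vertex}(i),
\[
\sum_eA_e'\le C\Big(\frac{an}b+bn+\frac{bM}{a^2}+\frac M{ab}\Big)MF.
\]
Since $\min\{x,y\}^2\le xy$, we also have
\[
\sum_e(A_e'')^2\le Cb^2\Big(\sum_v\sigma_v\Big)^2+C\Big(\sum_v\sigma_v^*\Big)^2\le C\Big(\frac{b^2M}{a^2}+\frac M{b^2}\Big)MF^2.
\]
By~\eqref{eq:M}, each of the six terms in the brackets on the right is at most $\gamma^{0.07}n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boost}}

We verify~\eqref{eq:lsi} with $K=Ck$. Let $H$ be typical, and write $F(H+e)=(1+X_e)F$ for $e\notin H$.

Suppose first that $X_e<0$. Then $\varphi((1+X_e)^R)\le1-(1+X_e)^R\le2|X_e|$. Moreover, $|X_e|F$ is at most the measure of the event that $(H,L)$ is bad and $e$ is forbidden. There are at most $nh$ forbidden pairs, so
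\[
\sum_{e:\,X_e<0}\varphi\big((1+X_e)^R\big)\le Cnk.
\]

Now suppose that $X_e\ge0$. If $(H+e,L)$ is bad and Lemma~\ref{lem:pins} applies, then some choice of pins at the ends of $e$ makes $(H,L)$ bad. Together with~\eqref{eq:few}, this shows that $1+X_e\le2a^{-2}$. Hence
\[
\varphi\big((1+X_e)^R\big)\le C(1+X_e)^{0.02}\min\{X_e,X_e^2\}\le Ca^{-0.04}\bigg(\frac{A_e'}F+\frac{(A_e'')^2}{F^2}\bigg).
\]
By Lemma~\ref{lem:edge} and~\eqref{eq:M}, the sum of these terms is at most
\[
Ca^{-0.04}\gamma^{0.07}nM\le C\gamma^{0.03}nD\le Cnk.
\]

Typical graphs thus contribute at most $Ck\,\ex F^R$ to the left side of~\eqref{eq:lsi}. For any other graph, each summand is at most $CM$, because $e^{-M}\le F\le2$ everywhere. By~\eqref{eq:typical}, these graphs contribute at most $CnMe^{-3M}\le\ex F^R$. This proves~\eqref{eq:lsi}.

By~\eqref{eq:typical} and Lemma~\ref{lem:vertex}(ii), we have $F\ge e^{-5qk}$ with probability at least $\beta(\cF)-3e^{-3M}\ge\frac12e^{-D}$. Lemma~\ref{lem:herbst} gives
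\[
\ex F\ge e^{-Ck}\big(\tfrac12e^{-D}\big)^{1/1.01}\ge e^{-0.993D},
\]
provided that $\varepsilon$ is small and $D_0$ is large. So there is $s\in[1,2]$ for which $(H,L)$, with both $H$ and $L$ random, is bad with probability at least $e^{-0.993D}-e^{-M}$.

Let $T=10qbn$. Under $\pr_s$, more than $T$ vertices are non-free with probability at most $e^{-bn}\le e^{-D}$. Hence some fixed $L$ with at most $T$ non-free vertices makes $(H,L)$ bad with probability at least $e^{-0.994D}$. Proposition~\ref{prop:expose} now gives a frame $\cF'$ with $|\cF'|\le|\cF|+10qC_1\gamma^{0.1}n$ and
\[
\beta(\cF')\ge e^{-0.994D}-2e^{-T}\ge e^{-0.995D}.
\]
This proves Proposition~\ref{prop:boost}.\qed

\section{Exposure (Proof of Proposition~\ref{prop:expose})}\label{sec:expose}

We move vertices from $V$ to $W$ one at a time. A moved vertex keeps its list, and its edges to the current set $V$ are revealed and added to $B$. The instance on $[n]$ does not change, and the pairs inside the current $V$ remain independent edges of probability $p$. Ports, gates and size are defined at every stage as before.

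Call a gate {\em faulty} if it violates (F2). A vertex of $V$ is {\em due} if it is not free, or has at least two neighbours in $W$, or is adjacent to a faulty gate. At each step we move the least due vertex. When none is due, we have a frame in which all of $V$ is free.

Let $Z_i$ be the number of edges revealed at step $i$, and let $Z_i'$ be the number of these which end at a vertex that was already a port. Call the vertex moved at step $i$ {\em heavy} if $Z_i>\Delta$. Put
\[
Y_i=4\Delta Z_i'+Z_i\mathbf 1_{\{Z_i>\Delta\}}.
\]
We claim that, after any number $N$ of steps,
\begin{equation}\label{eq:steps}
N\le4\Delta T+\sum_{i\le N}Y_i.
\end{equation}

To see this, write $Z'=\sum_{i\le N}Z_i'$. Call a moved vertex {\em primary} if it is not free or had at least two neighbours in $W$ when it was moved. There are at most $T+Z'$ primary vertices. At the times when they were moved, they had at most $T+2Z'$ neighbours in $W$ in total. Every other moved vertex had a single neighbour in $W$, which was a faulty gate.

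Consider the first time that a gate is faulty. If it has just been moved, then it is primary or heavy. Otherwise one of its neighbours has just been moved, and that neighbour must be primary. So at most $2T+3Z'$ gates other than heavy vertices are ever faulty, and each accounts for at most $\Delta$ non-primary steps. A heavy vertex moved at step $i$ accounts for at most $Z_i$ such steps. Adding these bounds gives~\eqref{eq:steps}.

Halt the process early if it makes $N_0=\lceil16\Delta T\rceil$ steps or the size exceeds $2\delta_1n$, and put $Z_i=Z_i'=0$ once it has stopped. Choose an integer $\Delta$, and then $\delta_1$, so that
\[
1+\sum_{j>\Delta}\frac{(e^2d)^j}{j!}\le e^{1/4}\qquad\text{and}\qquad2\delta_1de^{8\Delta}\le\frac14.
\]
Given the past, $Z_i$ and $Z_i'$ are binomial with success probability $p$ and at most $n$ and $2\delta_1n$ trials respectively. By the Cauchy--Schwarz inequality, the conditional expectation of $e^{Y_i}$ is at most $e^{1/4}$.

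If $N_0$ steps are made, then $\sum_iY_i\ge3N_0/4$ by~\eqref{eq:steps}. This has probability at most $e^{-N_0/2}\le e^{-T}$. Similarly, the conditional expectation of $e^{Z_i}$ is at most $e^{2d}$, so $\sum_iZ_i>(2d+1)N_0$ with probability at most $e^{-T}$.

Outside these two events, the size grows by at most $(2d+2)N_0\le C_1T$, where $C_1=17\Delta(2d+2)$. As $C_1T\le\delta_1n$, the process is not halted early, and it ends in a frame $\cF'$. The conditional probability that the instance is bad, given this outcome, is $\beta(\cF')$. Averaging over the outcomes proves the proposition.\qed

\section{Frozen vertices}\label{sec:frozen}

It remains to prove Proposition~\ref{prop:clip}. Fix $d'$ with $d<d'<d_q$. In this section the edge probability is $t/n$, where $0\le t\le d'$. By {\em $x$-random lists} we mean that each vertex is independently clipped by $c$ with probability $x$, for each $c\in[q]$, and is otherwise free. We assume that $x$ is at most a small constant depending on $q$ and $d'$.

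\subsection{Counting frozen vertices}

For a colourable instance $I$, let $\Fr(I)$ be the set of vertices which have the same colour in all colourings. Put $\Fr(I)=\emptyset$ if $I$ is not colourable.

\begin{lemma}\label{lem:frozen}
For any fixed lists on at most $n$ vertices, the number $\Phi$ of frozen vertices satisfies
\[
\int_0^{d'}\ex\Phi^2\,\mathrm dt\le Cn\qquad\text{and}\qquad\int_0^{d'}\ex\Phi\,\mathrm dt\le C\sqrt n.
\]
\end{lemma}

\begin{proof}
At least $\Phi^2/(2q)-\Phi/2\ge\Phi^2/(4q)-q$ pairs of vertices are frozen to the same colour, and adding any of these pairs destroys colourability. By Russo's formula, the probability of being colourable decreases in $t$ at rate at least $(\ex\Phi^2/(4q)-q)/n$. Its total decrease is at most $1$, which gives the first bound. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:two}
Let $n/2\le N\le n$ and $m\le n/8$, and let $I_0$ be the random graph on $N$ vertices with $x$-random lists. Fix distinct vertices $u_1,\dots,u_m$ and colours $c_i\ne c_i'$ for $i\in[m]$. Obtain $I_i$ from $I_0$ by clipping $u_1,\dots,u_i$ by $c_1,\dots,c_i$, and define $I_i'$ likewise from $c_1',\dots,c_i'$. Let $Q(t)$ be the probability that all the $u_i$ are free in $I_0$, that $I_0$ is colourable, and that neither $I_m$ nor $I_m'$ is colourable. Then
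\[
\int_0^{d'}Q(t)\,\mathrm dt\le\frac{Cm^2}{n\sqrt x}.
\]
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. The event that $I_0$ has fewer than $n/4$ free vertices has probability $e^{-\Omega(n)}$. We discard it, setting all counts to zero there. By symmetry, $Q(t)$ can only increase if we choose $u_1,\dots,u_m$ uniformly without replacement from the free vertices, independently of the graph. Then each $u_i$ takes any given value with conditional probability at most $8/n$. Let $\Phi_i=|\Fr(I_i)|$.

We first show that, for $i\le m$,
\begin{equation}\label{eq:new}
\int_0^{d'}\ex\,|\Fr(I_i)\setminus\Fr(I_0)|\,\mathrm dt\le\frac{Cm}{\sqrt x}.
\end{equation}
If $I_i$ is colourable then $\Fr(I_0)\subseteq\Fr(I_i)$. Hence in all cases
\[
|\Fr(I_i)\setminus\Fr(I_0)|=\Phi_i-\Phi_0+\Phi_0\mathbf 1_{\{I_i\text{ is not colourable}\}}.
\]
The last term vanishes unless $u_{l+1}\in\Fr(I_l)$ for some $l<i$. Its expectation is therefore at most $(8/n)\sum_{l<i}\ex[\Phi_0\Phi_l]$. The lists of each $I_l$ are independent of the graph, so the integral of this is at most $Cm$ by Lemma~\ref{lem:frozen}.

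To handle $\Phi_i-\Phi_0$, let $j=(j_0,j_1,\dots,j_q)$ record the number of free vertices and the number clipped by each colour. For fixed lists, $\int_0^{d'}\ex\Phi\,\mathrm dt$ depends only on $j$, and lies between $0$ and $C\sqrt n$. For $I_0$ the vector $j$ is multinomial, and each further clip moves one unit from $j_0$ to a specified $j_c$. Given the coordinates other than $j_0$ and $j_c$, the variable $j_c$ is binomial. Its variance is at least $xn/C$, except with probability $e^{-\Omega(n)}$. The total variation distance between a binomial law and its shift by one is its largest point mass. So each clip changes the law of $j$ by at most $C/\sqrt{xn}$ in total variation. It follows that
\[
\int_0^{d'}(\ex\Phi_i-\ex\Phi_0)\,\mathrm dt\le C\sqrt n\cdot\frac{Cm}{\sqrt{xn}},
\]
which proves~\eqref{eq:new}. The same bound holds for $I_i'$.

Now suppose that $I_0$ is colourable while $I_m$ and $I_m'$ are not. There are $i$ and $l$ such that $u_i$ is frozen to $c_i$ in $I_{i-1}$, and $u_l$ is frozen to $c_l'$ in $I_{l-1}'$. By~\eqref{eq:new}, the event that this happens with $u_i$ or $u_l$ outside $\Fr(I_0)$ contributes at most $Cm^2/(n\sqrt x)$ to the integral. If both lie in $\Fr(I_0)$, then $i\ne l$, since $c_i\ne c_i'$. This event has probability at most $m^2(8/n)^2\,\ex\Phi_0^2$, whose integral is at most $Cm^2/n$ by Lemma~\ref{lem:frozen}.
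\end{proof}

\subsection{Proof of Proposition~\ref{prop:clip}}

Let $\pi(t,x)$ be the probability that $G(n,t/n)$ with $x$-random lists is colourable. Then
\begin{equation}\label{eq:dx}
-\frac{\partial\pi}{\partial x}=n\sum_{c\in[q]}\pr(\mathcal E_c),
\end{equation}
where $\mathcal E_c$ is the event that the instance is colourable with vertex $1$ free, but not with vertex $1$ clipped by $c$.

Clip vertex $1$ by $c$, and let $U$ be its component in the subgraph induced by the clipped vertices. Let $\kappa=|U|$, and let $m$ be the number of edges leaving $U$. All these edges end at free vertices. We take a union bound over the choice of $U$, its lists, a spanning tree of $U$, and $m$ edges leaving $U$. For each choice, bound the probability that the lists are as specified and the specified edges are present by $x^{\kappa-1}(d'/n)^{\kappa-1+m}$. For given $\kappa$ and $m$, Cayley's formula shows that these bounds sum to at most
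\[
w(\kappa,m)=(eqxd')^{\kappa-1}\,\frac{(\kappa d')^m}{m!}.
\]
Since $x$ is small, $\sum_{\kappa,m}(\kappa+m)^2w(\kappa,m)\le C$.

The probability that $U$ spans a cycle, or that some vertex outside $U$ has two neighbours in $U$, is at most $\sum_\kappa w(\kappa,0)\,C\kappa^2/n\le C/n$. The probability that $\kappa+m>n/8$ is also at most $C/n$.

In the remaining case, $U$ induces a tree and the $m$ edges have distinct outer ends $u_1,\dots,u_m$. Take two colourings of this tree as in Lemma~\ref{lem:tree}, and let $c_i\ne c_i'$ be the colours which they give to the neighbour of $u_i$. On $\mathcal E_c$, the instance outside $U$ is colourable, but neither colouring of $U$ extends to it. So the event of Lemma~\ref{lem:two} occurs on $[n]\setminus U$. For each fixed choice in the union bound, that event is independent of the specified lists and edges. Therefore~\eqref{eq:dx} gives
\[
\int_0^{d'}\Big(-\frac{\partial\pi}{\partial x}\Big)\,\mathrm dt\le qn\bigg(\frac Cn+\sum_{\kappa,m}w(\kappa,m)\,\frac{Cm^2}{n\sqrt x}\bigg)\le\frac C{\sqrt x}.
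\]
Integrating over $x$, and using that $\pi$ decreases in both variables, we find that
\[
(d'-d)\big(\pi(d',0)-\pi(d,x)\big)\le\int_d^{d'}\big(\pi(t,0)-\pi(t,x)\big)\,\mathrm dt\le C\sqrt x.
\]
As $\pi(d',0)\to1$, we can choose $\delta>0$ so that $\pi(d,2\delta)\ge1-\eta/2$ for large $n$.

Finally, with $2\delta$-random lists, a.a.s.\ at least $\delta n$ vertices are clipped by each colour. After relabelling the vertices, such lists are at least as restrictive as any $L$ in the statement. So $G(n,d/n)$ is $L$-colourable with probability at least $\pi(d,2\delta)-o(1)>1-\eta$. This proves Proposition~\ref{prop:clip}.\qed

\end{document}
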